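# TAP equations at all temperatures in the Hopfield model and its deep generalizations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mézard used belief propagation to derive TAP equations for the Hopfield model, for patterns built from random features, and for restricted Boltzmann machines. We prove that these equations hold at every temperature and load, with no assumption of replica symmetry. The patterns may be binary, and their combinatorial structure may have any finite depth. The Gibbs measure of $N$ neurons splits into $e^{o(N)}$ states, and the polarizations of a typical state solve one set of TAP equations, the same in all phases. They also obey Plefka's stability condition. From these two facts we obtain the exact boundary of the paramagnetic phase at every depth.

## 1. Introduction

Message-passing methods for neural networks rest on closed equations for the polarizations $M_i$ of the neurons. For the Hopfield model, equations of the Thouless–Anderson–Palmer (TAP) type [1] were found in [2]. Mézard [3] rederived them from belief propagation and observed that they keep the same form in the retrieval phase. He also computed their modification when the patterns are combinations of features, a model later studied with replicas in [4]. In all these cases they read

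$$M_i=\tanh\beta\Big[h_i+\sum_jJ_{ij}M_j-R\big(\beta(1-q)\big)M_i\Big],\qquad q=\frac1N\sum_iM_i^2, \tag{1}$$

where $R$ is the R-transform of the spectrum of $J$. This agrees with the predictions of [5–7] for rotation-invariant couplings. All these derivations are heuristic.

Proofs cover much less. Talagrand's analysis of the Hopfield model [8] is confined to parts of the replica-symmetric region. Fan, Li and Sen [9] proved (1) for rotation-invariant couplings, which include Gaussian features, at sufficiently small $\beta$. An explicit high-temperature range for the replica-symmetric free energy was obtained in [10]. At low temperature, TAP equations are known for Gaussian mixed $p$-spin models [11–13], through ultrametricity or the Parisi formula. Recent works determine the free energy at all temperatures, for the Hopfield model [14,15] and for rotation-invariant couplings [16]. To our knowledge, (1) has not been proved in the spin glass phase of any Hopfield model, nor at any temperature for patterns built from binary features.

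We obtain four results:

- The equations (1) hold in the whole phase diagram, for binary or Gaussian features combined in an arbitrary way.
- The states satisfy the stability condition of Plefka and of de Almeida and Thouless [17],
$$\beta^2R'\big(\beta(1-q)\big)\,\frac1N\sum_i(1-M_i^2)^2\le1. \tag{2}$$
- The paramagnetic phase ends exactly at a temperature $T_g$ that we compute for every depth.
- The TAP equations of restricted Boltzmann machines (RBMs) with bounded units hold at all temperatures.

We define states by pinning a small fraction of the neurons. That pinning suppresses correlations is due to Montanari and to Raghavendra and Tan [18]. Coja-Oghlan and Perkins [19] used it to construct belief-propagation states on sparse graphs. Our treatment of one cavity field follows the random-projection argument of [20], with a change of measure as in [11,12].

Three further steps are needed here. A sampling estimate shows that the condensed overlaps responsible for retrieval are frozen in a pinned state. A positivity argument then identifies the reaction term, including its branch. Finally, a comparison of two pinning densities gives (2).

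Section 2 defines the model, and Section 3 proves (1) and (2). Section 4 finds the critical temperature, and Section 5 makes the formulas explicit at any depth. Section 6 treats RBMs.

## 2. The model

### 2.1 Definitions

There are $N$ neurons $s_i=\pm1$ and $n=O(N)$ features. The feature entries $u_i^r$ are independent, with mean 0 and variance 1. They are either uniformly bounded or all standard Gaussian. The couplings are

$$J=W^TKW,\qquad W_{ri}=u_i^r/\sqrt N. \tag{3}$$

Here $K$ is a positive semidefinite $n\times n$ matrix of bounded norm, which describes how features are combined. It is deterministic. A random $K$ independent of $W$ is handled by conditioning. We assume that $\rho_N=N^{-1}\sum_k\delta_{\lambda_k(K)}$ converges weakly to a measure $\rho$, and that $\lambda_+=\max\operatorname{supp}\rho$ is positive.

The Gibbs measure is $G(s)=e^{-\beta E(s)}/Z$, with

$$E(s)=-\tfrac12\,s\cdot Js-h\cdot s-N\psi(\xi\cdot s/N),\qquad \xi=\sqrt N\,W^Ta. \tag{4}$$

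The field $h$ is deterministic and arbitrary. The last term is optional and serves to select a pattern $\xi$. In it, $a$ is a deterministic vector of bounded norm, and $\psi$ is $C^2$ with $\psi'$ and $\psi''$ bounded.

For $0\le z\le1/\lambda_+$, define

$$R(z)=\int\frac{\lambda\,\rho(d\lambda)}{1-z\lambda},\qquad \beta_g=\frac1{T_g}=\sup\{z\le1/\lambda_+:\ z^2R'(z)\le1\}. \tag{5}$$

The function $R$ is strictly increasing and convex. By monotone convergence, $R$ and $R'$ are finite and continuous on $[0,\beta_g]$. The Hopfield model with $\alpha N$ patterns is the case $K=I$, where $R(z)=\alpha/(1-z)$ and $T_g=1+\sqrt\alpha$.

To a vector $M\in[-1,1]^N$ we associate

$$q=\frac{|M|^2}N,\quad z=\beta(1-q),\quad \bar z=\min(z,\beta_g),\quad \chi=\frac1N\sum_i(1-M_i^2)^2, \tag{6}$$

$$H_i=h_i+\psi'(\xi\cdot M/N)\,\xi_i+\sum_jJ_{ij}M_j-R(\bar z)M_i. \tag{7}$$

The cutoff in $\bar z$ will turn out to be asymptotically inactive.

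### 2.2 States

Fix $0<\epsilon\le1/6$. Draw $p$ uniformly in $[\epsilon,2\epsilon]$ and $t_1,\dots,t_N$ uniformly in $[0,1]$, independently of each other and of $W$. Let $U=\{i:t_i\le p\}$. Independently of these variables, draw $s$ from $G$.

The *state* $\langle\cdot\rangle$ is $G$ conditioned on the values $(s_i)_{i\in U}$. For given $U$, the states are supported on $2^{|U|}$ disjoint subcubes, and each is chosen with its Gibbs weight.

We write $M=\langle s\rangle$ and $\delta f=f-\langle f\rangle$. Replicas $s^1,s^2,\dots$ are independent samples of one state. The symbol $\mathbb E$ averages over everything, and $G[\cdot]$ is the unpinned Gibbs average. The notation $o(1)$ means convergence to zero in probability as $N\to\infty$ at fixed $\epsilon$. Constants $C$ do not depend on $N$ or $\epsilon$.

### 2.3 Known results

We use three facts from the literature.

**(i)** There is a constant $C_0$ such that $\|W\|\le C_0$ with probability at least $1-2e^{-N}$, and all moments of $\|W\|$ are bounded [21]. Estimates below are made on this event. Its complement is negligible in all our expectations, because the integrands are bounded by polynomials in $N$ and $\|W\|$.

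**(ii)** Let $X$ have $k$ columns and $O(k)$ rows, with $\sqrt kX$ cut from an infinite iid array of the above type. Let $T\succeq0$ be independent of $X$ and of bounded norm, with $k^{-1}\sum_j\delta_{\lambda_j(T)}\to\tau$. Then the spectral distribution of $X^TTX$ converges almost surely [22]. For large $\zeta$, the limit $g(\zeta)$ of $k^{-1}\operatorname{Tr}(\zeta-X^TTX)^{-1}$ satisfies
$$\zeta=\frac1g+\int\frac{\lambda\,\tau(d\lambda)}{1-g\lambda}.$$
If $\|T\|$ tends to the upper edge of its limiting spectrum, the same is true of $X^TTX$ [23].

**(iii)** If $\psi=0$ and $\beta\|J\|<1$, then $\operatorname{Var}_G(w\cdot s)\le|w|^2/(1-\beta\|J\|)$ for all $w$ and $h$ [24].

Only (i) enters the proof of the main theorem.

## 3. Mean-field equations

### 3.1 Fluctuations in a state

Condition on $W$, and let $\Gamma_{ij}=\langle\delta s_i\,\delta s_j\rangle$. Let the vector $w$ and the symmetric matrix $A$ depend only on $W$. Then

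$$\mathbb E\|\Gamma\|_F^2\le N/\epsilon, \tag{8}$$

$$\mathbb E\,e^{\theta\,w\cdot\delta s}\le e^{\theta^2|w|^2/(2\epsilon^2)}\qquad(\theta\in\mathbb R), \tag{9}$$

$$\mathbb E\,\big(\delta(s\cdot As)\big)^2\le CN\|A\|^2/\epsilon^2. \tag{10}$$

These bounds hold for any distribution $G$, and for $p$ uniform on any interval of length $\epsilon$ in $[\epsilon,1/2]$.

The first is the pinning lemma [18]. Let $Q(p)=\mathbb E|M|^2$ at fixed $p$. Pinning one more neuron $i$ increases the mean of $|M|^2$ by $\langle|\langle s\,|\,s_i\rangle-M|^2\rangle$. By Cauchy–Schwarz this is at least $\sum_j\Gamma_{ij}^2$. Hence $Q'(p)\ge\mathbb E\|\Gamma\|_F^2$. Since $0\le Q\le N$, averaging over $p$ gives (8).

For the other two, set $\hat s_i=s_i\mathbf 1_{i\in U}/p$. This vector is constant in the state. Given $s$ and $p$, the components of $\zeta=\hat s-s$ are independent and centered, with range $1/p$ and variance at most $1/p$.

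We have $w\cdot\delta s=\langle w\cdot\zeta\rangle-w\cdot\zeta$. Hoeffding's lemma gives $\mathbb Ee^{\theta w\cdot\zeta}\le e^{\theta^2|w|^2/(8\epsilon^2)}$, and (9) follows by Cauchy–Schwarz and Jensen.

In (10) we may delete the diagonal of $A$, which contributes a constant. The variance in the state is at most the mean square error of the estimate $\hat s\cdot A\hat s$. This error is
$$\mathbb E(2\zeta\cdot As+\zeta\cdot A\zeta)^2\le4N\|A\|^2/\epsilon+2\|A\|_F^2/\epsilon^2,$$
which proves (10).

Since $\langle(w\cdot\delta s)^2\rangle\le\|\Gamma\|_F|w|^2$, the bound (8) implies

$$w\cdot\delta s=o(N) \tag{11}$$

whenever $|w|^2\le CN$ and $w$ is independent of $s$ given $W$ and the state. In particular $w$ may depend on the state or on other replicas.

The energy depends on $W$ only through the feature overlaps $x=Ws$. Let $y$ be the gradient of $-\beta E$ with respect to $x$, and set

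$$y=\beta Kx+\beta\sqrt N\,\psi'(\xi\cdot s/N)\,a,\qquad v=\frac y{\sqrt N},\qquad V=\frac{\beta^2}N\langle|K\delta x|^2\rangle. \tag{12}$$

We have $|v|\le C$. By (11), $\delta v$ differs from $\beta KW\delta s/\sqrt N$ by a vector of norm $o(1)$. It follows that

$$\|\delta v\|_\infty=o(1),\qquad \delta v^1\cdot\delta v^2=o(1),\qquad|\delta v|^2=V+o(1). \tag{13}$$

For the first statement, apply (9) to the rows of $KW$, which gives $\mathbb E\|KW\delta s\|_\infty\le C\sqrt{\log N}/\epsilon$. The second is a case of (11). For the third, take $A=W^TK^2W$, write $\delta s\cdot A\delta s=s\cdot As-2AM\cdot\delta s-M\cdot AM$, and use (10) and (11).

In a retrieval state some components of $v$ are of order one. By (13) their fluctuations are still small, so this phase needs no separate treatment.

### 3.2 Gaussian cavity fields

Let $u=(u_i^r)_{r\le n}$ be one column of the disorder. Consider a random probability measure $[\cdot]$ that carries a vector $d\in\mathbb R^n$ and a bounded real weight $\phi$. Assume that all three are independent of $u$, and that

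$$|d|\le C,\qquad\|d\|_\infty=o(1),\qquad d^1\cdot d^2=o(1). \tag{14}$$

We claim that

$$F(\theta)=\Big[\phi\,\big(e^{\theta u\cdot d}-e^{\theta^2|d|^2/2}\big)\Big]=o(1), \tag{15}$$

uniformly on compact sets of complex $\theta$, and likewise for $F'$.

For a complex vector $w$ we have $|\mathbb E_ue^{u\cdot w}|\le e^{C|w|^2}$. When $\|w\|_\infty$ is small, independence of the entries gives
$$\mathbb E_ue^{u\cdot w}=\exp\Big(\tfrac12\sum_rw_r^2+O(\|w\|_\infty|w|^2)\Big).$$
Expanding $|F|^2$ with two replicas, we find
$$\mathbb E_u|F|^2=\Big[\phi^1\phi^2\,e^{(\theta^2|d^1|^2+\bar\theta^2|d^2|^2)/2}\big(e^{|\theta|^2d^1\cdot d^2}-1\big)\Big]+o(1)=o(1).$$
The left side is bounded on compact sets. Bounded convergence and Cauchy's formula then give the claim.

### 3.3 Removing one neuron

Take a site $i$, which may depend on $N$, and work on the event $i\notin U$. A subscript 0 denotes the system without neuron $i$. That system is independent of the column $u$ and satisfies (8)–(13). Taylor's formula gives, uniformly in $s$,

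$$-\beta E=-\beta E_0+s_i(\beta h_i+\ell)+\tfrac\beta2J_{ii}+O(\xi_i^2/N),\qquad \ell=u\cdot v_0, \tag{16}$$

where $\xi_i=a\cdot u$ has bounded variance.

The pinned values depend on $u$, because they are drawn from $G$. We remove this dependence as follows. When $\xi_i^2\le N$, the law of $(s_j)_{j\ne i}$ has density at most $Ce^{|\ell|}G_0[e^{|\ell|}]$ with respect to $G_0$. Since $|v_0|\le C$, this bound has a bounded second moment when the spins are drawn from $G_0$. By Cauchy–Schwarz, any event of vanishing probability with pins drawn from $G_0$ also has vanishing probability with pins drawn from $G$. We may therefore prove all $o(1)$ statements with pins drawn from $G_0$.

Set $c=\beta h_i+\langle\ell\rangle_0$ and $g=u\cdot\delta v_0$, where $\delta v_0=v_0-\langle v_0\rangle_0$. By (13) and (15), $\langle e^{\theta g}\rangle_0=e^{\theta^2V_0/2}+o(1)$, and this relation can be differentiated in $\theta$. The full state is obtained from $\langle\cdot\rangle_0$ by the weight $e^{s_i(c+g)+o(1)}$. Taking $\theta=\pm1$ gives

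$$M_i=\tanh c+o(1),\qquad\beta h_i+\langle\ell\rangle=c+V_0M_i+o(1). \tag{17}$$

On the other neurons, $\langle\cdot\rangle$ has a density $D\le(1+o(1))e^{|g|}$ with respect to $\langle\cdot\rangle_0$. So $\langle D^2\rangle_0$ is bounded in probability. This yields

$$\sum_{j\ne i}(M_j-M_{0,j})^2\le\langle D^2\rangle_0\|\Gamma_0\|=o(N),\qquad V=V_0+o(1). \tag{18}$$

The second relation follows from the first, from the concentration of $|\delta v_0|^2$ in (13), and from Cauchy–Schwarz.

By (11), $\langle\ell\rangle=\beta\sum_{j\ne i}J_{ij}M_j+\beta\psi'(\xi\cdot M/N)\xi_i+o(1)$. Also $J_{ii}=u\cdot Ku/N$ has variance $O(1/N)$ and tends to $R(0)$. Eliminating $c$ from (17), we obtain

$$M_i=\tanh\Big[\beta h_i+\beta\psi'(\xi\cdot M/N)\xi_i+\beta(JM)_i-\big(\beta R(0)+V\big)M_i\Big]+o(1). \tag{19}$$

### 3.4 The reaction term

It remains to express $V$ in terms of $q$. Let $b_k$ be orthonormal eigenvectors of $K$, and distribute the fluctuations of $x$ over the spectrum:

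$$\nu_N=\frac1N\sum_k\langle(b_k\cdot\delta x)^2\rangle\,\delta_{\lambda_k},\qquad V=\beta^2\int\lambda^2\,d\nu_N,\qquad\mathbb E\nu_N\le\frac{\rho_N}{\epsilon^2}. \tag{20}$$

The inequality follows from (9) and $\mathbb E|W^Tb_k|^2=1$.

Let $f$ be continuous, and let $\phi$ be smooth with compact support in $\mathbb R^2$. With four replicas, define
$$\sigma=s^1-s^2,\qquad e=f(K)W\sigma,\qquad\Phi=\phi\Big(\frac{s^3\cdot s^4}N,\ \frac{\beta^2|K(x^3-x^4)|^2}{2N}\Big).$$
By (11) and (13), $\Phi=\phi(q,V)+o(1)$.

Given $W$ and $U$, the four replicas agree on $U$ and have law $\omega=\prod_be^{-\beta E(s^b)}/(ZZ_U^3)$, where $Z_U$ is the partition function of their state. With $\partial=\partial/\partial W_{ri}$,

$$\partial\log\omega=\sum_{b=1}^4y_r^bs_i^b-3\langle y_rs_i\rangle-G[y_rs_i]. \tag{21}$$

Put $F_{ri}=\sum\omega\,\Phi\,\sigma_ie_r$, the sum running over the replicas. Integration by parts gives

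$$\frac1N\mathbb E[\Phi\;e\cdot W\sigma]=\frac1N\sum_{r,i}\mathbb E[W_{ri}F_{ri}]=\frac1{N^2}\sum_{r,i}\mathbb E[\partial F_{ri}]+\mathcal R. \tag{22}$$

*The remainder.* For Gaussian entries $\mathcal R=0$. For bounded entries, Taylor's formula gives
$$|\mathcal R|\le CN^{-5/2}\sum_{r,i}\mathbb E\sup|\partial^2F_{ri}|,$$
where the supremum is over $|W_{ri}|\le C/\sqrt N$ with the other entries fixed. Since $|y_r|\le C\sqrt N$, such a change multiplies $\omega$, $G$ and the states by bounded factors. It shifts $y_r$ and $e_r$ by $O(N^{-1/2})$. Moreover $\partial e_r$, $\partial y_r$, $\partial\Phi$ and $\partial^2\Phi$ are bounded, and $\partial^2e_r=0$. Differentiating (21) once more, we get
$$\sup|\partial^2F_{ri}|\le C\sum\omega\,(1+|e_r|)\,Y_r,\qquad Y_r=1+\sum_{b=1}^4(y_r^b)^2+\langle y_r^2\rangle+G[y_r^2],$$
with the right side evaluated at the actual $W$. Now $\sum_rY_r\le CN$, and $\mathbb E\|e\|_\infty\le C\sqrt{\log N}/\epsilon$ by (9). Hence $|\mathcal R|\le CN^{-1/2}\,\mathbb E(1+\|e\|_\infty)+o(1)\to0$.

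*The main term.* The derivative of $\Phi$ contributes $O(1/N)$, because $|\partial\Phi|\le C|(K^2(x^3-x^4))_r|/N$. Let $s^5$ be another replica of the state, and let $s^0$ be an independent sample of $G$. With $T^b=(\sigma\cdot s^b)(e\cdot y^b)/N^2$, the other terms add up to
$$\mathbb E\,\Phi\Big\{\frac{|\sigma|^2}N\int f\,d\rho_N+\sum_{b=1}^4T^b-3T^5-T^0\Big\}.$$
By (11), $T^b=o(1)$ for $b=0,3,4,5$. Also by (11), the three quantities $\sigma\cdot s^1/N$, $-\sigma\cdot s^2/N$ and $|\sigma|^2/(2N)$ equal $1-q+o(1)$. Thus $T^1+T^2=z\,e\cdot KW\sigma/N+o(1)$. Finally $\langle e\cdot W\sigma\rangle=2N\int f\,d\nu_N$, and similarly with $K$ inserted. So (22) becomes

$$\mathbb E\,\phi(q,V)\Big\{\int f(\lambda)(1-z\lambda)\,d\nu_N-(1-q)\int f\,d\rho_N\Big\}\longrightarrow0. \tag{23}$$

*Solving the identity.* The pairs $(q,\nu_N)$ are tight. Let $(q,\nu)$ be a subsequential limit in law, and set $\bar\nu=\mathbb E[\nu\,|\,q,V]$. By (23), almost surely
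$$(1-z\lambda)\,\bar\nu(d\lambda)=(1-q)\,\rho(d\lambda).$$
If $q=1$, then $\bar\nu=0$. Suppose $q<1$. Both $\bar\nu$ and $\rho$ are positive, so $\rho([1/z,\infty))=0$ and $\bar\nu((1/z,\infty))=0$. This determines $\bar\nu$ up to an atom at $1/z$.

The point $1/z$ lies in the deterministic set $\{\lambda:\rho([\lambda,\infty))=0\}$, which is $\rho$-null. By (20) we have $\mathbb E\bar\nu\le\rho/\epsilon^2$, so $\bar\nu$ almost surely gives this set no mass. The atom is therefore absent, and in every subsequential limit

$$z\le\frac1{\lambda_+},\qquad\bar\nu(d\lambda)=\frac{(1-q)\,\rho(d\lambda)}{1-z\lambda},\qquad V=\beta^2\int\lambda^2d\bar\nu=\beta\big[R(z)-R(0)\big]. \tag{24}$$

### 3.5 Stability

We now pin a few more neurons and compute the increase of $q$. Fix $0<\eta\le\epsilon$, let $U'=\{i:t_i\le p+\eta\}$, and keep the same sample $s$. Primes denote the finer state, to which all the results above apply. Set $\Delta=V-V'$ and $X=(p,q,q',V,V',\chi)$.

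Take $i\notin U'$. Let $[\cdot]$ be the average over the additional pins, given $W$, $p$ and the coarser state. Let $[\cdot]_0$ be the same average in the system without neuron $i$. By (18), $X=X_0+o(1)$, and $X_0$ does not involve $u$.

The new cavity field is $c'=c+u\cdot d$, where $d=\langle\delta v_0\rangle_0'$. Samples from two independently refined states are independent samples of $\langle\cdot\rangle_0$. Hence (13) and Jensen's inequality show that $d$ satisfies (14) under $[\cdot]_0$. Also
$$|d|^2=\langle|\delta v_0|^2\rangle'_0-\langle|v_0-\langle v_0\rangle'_0|^2\rangle'_0=\Delta+o(1).$$
By the computation leading to (17), the density of $[\cdot]$ with respect to $[\cdot]_0$ is

$$\langle D\rangle_0'=e^{-|d|^2/2}\,\frac{\cosh(c+u\cdot d)}{\cosh c}+o(1). \tag{25}$$

The density and its approximation have second moments under $[\cdot]_0$ that are bounded in probability, so the error can be dropped in averages of bounded functions. Applying (15) at $\theta=\pm1$ gives $[\phi(X)]=[\phi(X_0)]_0+o(1)$ for every bounded Lipschitz $\phi$.

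Next we use the representation
$$\operatorname{sech}x=\int e^{\mathrm i\theta x}\kappa(d\theta),\qquad\kappa(d\theta)=\tfrac12\operatorname{sech}(\pi\theta/2)\,d\theta.$$
Since $1-M_i'^2=\operatorname{sech}^2(c+u\cdot d)+o(1)$, equations (25) and (15) give
$$[\phi(X)(1-M_i'^2)]=\operatorname{sech}c\int e^{\mathrm i\theta c}\,\big[\phi(X_0)\,e^{-(1+\theta^2)|d|^2/2}\big]_0\,\kappa(d\theta)+o(1).$$
Expand to first order in $|d|^2$. The measure $\kappa$ has a finite fourth moment, and $(\operatorname{sech}-\operatorname{sech}'')/2=\operatorname{sech}^3$. For $\phi\ge0$ we obtain

$$[\phi(X)(1-M_i'^2)]\le\big[\phi(X)\{1-M_i^2-(1-M_i^2)^2\Delta+C\Delta^2\}\big]+o(1). \tag{26}$$

Take expectations on the event $i\notin U'$, and average over $i$. Given the coarser state, the sites outside $U$ enter $U'$ independently, each with probability $\tilde\eta=\eta/(1-p)\in[\eta,2\eta]$. By the law of large numbers, the sums of $1-M_i^2$ and $(1-M_i^2)^2$ over $i\notin U'$ are $N(1-\tilde\eta)(1-q)$ and $N(1-\tilde\eta)\chi$, up to $o(N)$.

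Since $\phi\ge0$ is arbitrary, every subsequential limit of $X$ satisfies
$$1-q'\le(1-\tilde\eta)(1-q-\chi\Delta)+C\Delta^2$$
almost surely. In the limit $\Delta\ge0$, so

$$q'-q\ \ge\ \eta(1-q)+\Delta B,\qquad B=(1-2\eta)\chi-C\Delta. \tag{27}$$

By (24), $\Delta=\beta[R(z)-R(z')]$. Therefore $q'\ge q$, and convexity gives $\Delta\ge\beta^2R'(z')(q'-q)$ when $q'>q$. On the event $\{q<1,\ B>0\}$, inequality (27) forces $q'>q$. Dividing by $q'-q$ gives $\beta^2R'(z')B\le1$ on that event.

Now fix a subsequence along which $(q,\chi)$ converges in law. For each $\eta$, refine it so that $X$ converges. The laws of $p$ and $p+\eta$ are at total variation distance $\eta/\epsilon$, so
$$\mathbb E(q'-q)\le\eta/\epsilon,\qquad\mathbb E\Delta\le C\eta/\epsilon.$$
Hence $z-z'$ and $\chi-B$ tend to zero in probability as $\eta\to0$, while the law of $(q,\chi)$ stays fixed. When $q<1$ we have $\chi\ge(1-q)^2>0$. The function $R'$ is continuous from $[0,1/\lambda_+]$ to $(0,\infty]$. We conclude that almost surely

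$$\beta^2R'(z)\,\chi\le1. \tag{28}$$

This is trivial when $q=1$. Using $\chi\ge(1-q)^2$ again, we get $z^2R'(z)\le1$, that is, $z\le\beta_g$.

### 3.6 TAP equations

The relations (24) and (28) hold in every subsequential limit. Hence $\beta R(0)+V=\beta R(\bar z)+o(1)$, which we substitute in (19). The squared error at site $i$ is bounded, and it tends to zero along every sequence of sites. Its average over sites therefore tends to zero. This proves our main result.

**Theorem 1.** *In the model of Section 2.1, for every $\beta>0$ and $0<\epsilon\le1/6$, the polarizations of the state satisfy*

$$\frac1N\sum_{i\notin U}\big(M_i-\tanh\beta H_i\big)^2=o(1), \tag{29}$$

$$q\ge1-T/T_g-o(1),\qquad\beta^2R'(\bar z)\,\chi\le1+o(1), \tag{30}$$

*where $T=1/\beta$.*

By a diagonal argument, the same holds if $\epsilon$ tends to zero slowly enough with $N$. Then $|U|=o(N)$, there are $e^{o(N)}$ states, and the sum in (29) may run over all neurons.

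### 3.7 Unpinned states and the retrieval phase

The conclusion also holds for states defined without pinning.

**Corollary.** *Let $S$ be a set of configurations depending on $W$, and let $M^S=G[s\,|\,S]$. Suppose that $G(S)\ge c_0>0$ with probability tending to one. Suppose also that for each $\eta>0$ there is $c_\eta>0$ such that, with probability tending to one,*
$$G\big(|w\cdot(s-M^S)|>\eta N\ \big|\ S\big)\le e^{-c_\eta N}\quad\text{for all }|w|^2\le N.$$
*Then $M^S$ satisfies (29) and (30), with the sum over all neurons.*

To see this, choose $\epsilon$ with $3\epsilon\log2<c_\eta$, and set $w=(M-M^S)/2$. With high probability $|U|\le3\epsilon N$, and then $w$ takes at most $2^{3\epsilon N}$ values given $W$ and $U$. A union bound shows that $w\cdot(s-M^S)\le\eta N$ on $\{s\in S\}$, outside an event of vanishing probability. Subtracting (11) gives $|M-M^S|^2\le2\eta N+o(N)$ there.

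Since $G(S)\ge c_0$, with high probability some state satisfies both this bound and Theorem 1. The map $M\mapsto H$ is Lipschitz with a constant independent of $N$, and the quantities in (30) are uniformly continuous in $M/\sqrt N$. Letting $\eta$ and $\epsilon$ tend to zero proves the corollary.

As an example, take $\psi=0$ and suppose that $\beta\|J\|$ stays below a constant less than one. Fact (iii), applied in the fields $h+\theta w$ and integrated twice in $\theta$, gives the required concentration with $S$ the whole cube. The ordinary Gibbs polarizations then satisfy the TAP equations.

Equilibrium retrieval is covered by Theorem 1 with $\psi=0$. To isolate a metastable retrieval state, take for $\psi$ a wall that vanishes for overlaps above a threshold and penalizes those below it. In any state whose overlap exceeds the threshold, the term $\psi'$ in (7) is zero. The equations are then (1), with no reference to the retrieved pattern, as argued in [3].

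## 4. Critical temperature

Take $h=0$ and $\psi=0$. Suppose that the $u_i^r$ are uniform signs or Gaussian, and that $\|K\|\to\lambda_+$. Theorem 1 shows that the states are polarized for $T<T_g$. We now show that they are unpolarized for $T>T_g$.

Let $e_N(\beta)=\mathbb E\,s\cdot Js/N$, which is twice the $\beta$-derivative of $N^{-1}\mathbb E\log Z$. Using (24) and $JM=H+R(\bar z)M$, we get
$$e_N=\mathbb E\Big[\frac{M\cdot JM}N+\int\lambda\,d\nu_N\Big]=\mathbb E\Big[R(\bar z)+\frac{M\cdot H}N\Big]+o(1).$$
By (29), $|M-\tanh\beta H|^2\le(8\epsilon+o(1))N$. Also $|H|^2\le CN$ and $x\tanh x\ge\tanh^2x$. Hence $\beta M\cdot H/N\ge q-C\sqrt\epsilon-o(1)$. For $\beta<\beta_g$, convexity gives $R(z)\ge R(\beta)-\beta qR'(\beta)$. Therefore

$$\beta e_N\ge\beta R(\beta)+\big(1-\beta^2R'(\beta)\big)\,\mathbb Eq-C\sqrt\epsilon-o(1), \tag{31}$$

and the coefficient of $\mathbb Eq$ is strictly positive.

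Since $e_N$ does not depend on $\epsilon$, we have $\liminf e_N(\beta)\ge R(\beta)$. As $e_N\ge0$, Fatou's lemma gives the lower bound in

$$\lim_{N\to\infty}\frac1N\mathbb E\log Z=\log2+\frac12\int_0^\beta R(z)\,dz=\log2-\frac12\int\log(1-\beta\lambda)\,\rho(d\lambda). \tag{32}$$

For the upper bound, note that $\mathbb Ee^{w\cdot Ws}\le e^{|w|^2/2}$ for fixed $s$ and $w$. Linearizing $x\cdot Kx$ with a Gaussian vector then gives $\mathbb EZ\le2^N\det(I-\beta K)^{-1/2}$, and Jensen's inequality applies.

The functions $N^{-1}\mathbb E\log Z$ are convex in $\beta$, so (32) implies $e_N(\beta)\to R(\beta)$. Inserting this in (31) bounds $\mathbb Eq$.

**Theorem 2.** *Under the assumptions of this section, if $T>T_g$ then (32) holds and*
$$\lim_{\epsilon\to0}\limsup_{N\to\infty}\mathbb Eq=0.$$
*If $T<T_g$, then $q\ge1-T/T_g-o(1)$ for every $\epsilon$.*

For $K=I$, (32) is the known high-temperature free energy [8], and $T_g$ is the replica value [25].

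## 5. Combinatorial patterns of arbitrary depth

Take layers of sizes $n_0=N,n_1,\dots,n_L$, with $n_l/N\to\gamma_l>0$. Thus $\gamma_0=1$, and $\gamma_L=\alpha$ is the load. Let $W_l$ be independent $n_l\times n_{l-1}$ matrices as in (ii), with entries of variance $1/n_{l-1}$. The patterns are the rows of $\sqrt N\,W_L\cdots W_1$. Depth $L=1$ is the Hopfield model, and $L=2$ is the combinatorial model of [3].

The Hebb couplings have the form (3), with $W=W_1$ and $K=K_1$, where
$$K_L=I,\qquad K_{l-1}=W_l^TK_lW_l.$$
Each pattern has the form of $\xi$ in (4). By (ii), applied layer by layer, $K$ almost surely satisfies the assumptions of both theorems.

To compute $R$, let $w_l(z)=\lim N^{-1}\operatorname{Tr}\,zK_l(I-zK_l)^{-1}$. In (ii) take $X=W_l$ and $T=K_l$. Then $\gamma_{l-1}(\zeta g-1)$ equals both $w_{l-1}(1/\zeta)$ and $w_l(g)$. For small $z$ this gives
$$w_{l-1}(z)=w_l\Big(z\big(1+w_{l-1}(z)/\gamma_{l-1}\big)\Big).$$
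At the top layer, $w_L(z)=\alpha z(1+w_L(z)/\alpha)$. Composing these relations, $w=w_1(z)=zR(z)$ satisfies

$$R=\alpha\prod_{l=1}^L\Big(1+\frac w{\gamma_l}\Big),\qquad z=\mathcal Z(w):=\frac w{\alpha\prod_{l=1}^L(1+w/\gamma_l)}. \tag{33}$$

By analyticity this holds on $[0,1/\lambda_+)$. Since $w(z)$ increases from zero, it is the smallest positive root of $\mathcal Z(w)=z$.

For $L=2$, (33) is the reaction coefficient of [3], whose variance parameter equals $(1+w/\alpha)/\beta$. When $L\ge2$ the equation has a second positive root. Theorem 1 shows that typical states never select it.

Let $S(w)=\sum_{l=1}^Lw/(\gamma_l+w)$. Logarithmic differentiation of (33) gives $zw'=w/(1-S)$, and hence $z^2R'(z)=wS/(1-S)$. This equals one at the unique positive solution $w_g$ of $S(w)=1/(1+w)$.

We must check that $w_g$ is reached before $z=1/\lambda_+$. Since $S(w_g)<1$, the inverse of $\mathcal Z$ is analytic near $[0,\mathcal Z(w_g)]$. By Pringsheim's theorem, $w(z)=\sum_{k\ge1}z^k\int\lambda^kd\rho$ is singular at $1/\lambda_+$. So $\mathcal Z(w_g)<1/\lambda_+$, and $\beta_g=\mathcal Z(w_g)$. The critical temperature at depth $L$ is thus

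$$T_g=\frac\alpha{w_g}\prod_{l=1}^L\Big(1+\frac{w_g}{\gamma_l}\Big),\qquad\text{where}\quad\sum_{l=0}^L\frac{w_g}{\gamma_l+w_g}=1. \tag{34}$$

For $L=1$ this gives $w_g=\sqrt\alpha$ and $T_g=1+\sqrt\alpha$. When all layers have size $N$, it gives $w_g=1/L$ and $T_g=(L+1)^L/L^{L-1}$, which grows like $eL$.

## 6. More general restricted Boltzmann machines

Consider $N$ visible units $s_i$ and $P=O(N)$ hidden units $\lambda_\mu$, with distribution proportional to

$$\prod_i\tilde\pi_i(ds_i)\prod_\mu\pi_\mu(d\lambda_\mu)\,\exp\Big(\frac\beta{\sqrt N}\sum_{i,\mu}\xi_i^\mu s_i\lambda_\mu\Big). \tag{35}$$

The priors are arbitrary deterministic probability measures on $[-1,1]$, and they include any local fields. The couplings $\xi_i^\mu$ satisfy the same assumptions as the $u_i^r$.

Pin the units of both layers as in Section 2.2. Let $\tilde A_i,\tilde C_i$ and $A_\mu,C_\mu$ be the means and variances in the state. Define

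$$\tilde V=\frac{\beta^2}N\sum_\mu C_\mu,\qquad\tilde U_i=\frac\beta{\sqrt N}\sum_\mu\xi_i^\mu A_\mu-\tilde V\tilde A_i, \tag{36}$$

and define $V$ and $U_\mu$ by exchanging the layers.

The proofs of (8) and (9) used only that the variables lie in $[-1,1]$, so they apply with $N+P$ units. Applied to the variables $\lambda_\mu^2$, (9) shows that $|\lambda|^2/N$ concentrates in the state. Together with (11), this gives (13) for $v=\beta\lambda/\sqrt N$, with $\tilde V$ in place of $V$.

Now remove an unpinned visible unit $i$, and let $u=(\xi_i^\mu)_\mu$. Restoring it multiplies the measure by $\tilde\pi_i(ds_i)e^{s_iu\cdot v}$. The integral of this factor lies between $e^{-|u\cdot v|}$ and $e^{|u\cdot v|}$. So the change of measure in Section 3.3 applies, as does (18).

We use (15) uniformly for $\theta=s_i\in[-1,1]$. The marginal of $s_i$ is then proportional to $\tilde\pi_i(ds)\,e^{cs+\tilde Vs^2/2}(1+o(1))$, with $c=u\cdot\langle v\rangle_0$. The derivative of (15) gives $\langle u\cdot v\rangle=c+\tilde V\tilde A_i+o(1)$, that is, $c=\tilde U_i+o(1)$. The hidden units are treated in the same way.

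**Theorem 3.** *For every $\beta>0$, along any sequence of units and on the event that the unit is unpinned, its marginal in the state is within $o(1)$ in total variation of the probability measure proportional to*
$$\tilde\pi_i(ds)\,e^{\tilde U_is+\tilde Vs^2/2}\quad\text{(visible unit)},\qquad\pi_\mu(d\lambda)\,e^{U_\mu\lambda+V\lambda^2/2}\quad\text{(hidden unit)}.$$

Taking means and variances gives the fixed-point form of the RBM equations of [3], with the squared couplings replaced by their mean.

## 7. Concluding remarks

The TAP equations proposed in [3] describe the equilibrium states at every temperature and at every finite depth. The proof uses neither the value of the free energy nor ultrametricity. The stability condition (2), usually imposed to select physical solutions, is here a consequence of pinning.

The errors in Theorem 1 are averaged over neurons, and we give no rate of convergence. The pinning density is averaged over a small window. Two further questions are left open:

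- We have not shown that the TAP free energy of a typical state equals the equilibrium free energy.
- We have not shown that an iteration of the equations reaches the equilibrium solutions. In the spin glass phase this is a separate algorithmic problem.

## References

1. D. J. Thouless, P. W. Anderson and R. G. Palmer, Phil. Mag. **35**, 593 (1977).
2. M. Mézard, G. Parisi and M. A. Virasoro, *Spin Glass Theory and Beyond* (World Scientific, 1987).
3. M. Mézard, *Mean-field message-passing equations in the Hopfield model and its generalizations*, arXiv:1608.01558.
4. M. Negri et al., *Storage and learning phase transitions in the random-features Hopfield model*, arXiv:2303.16880.
5. G. Parisi and M. Potters, J. Phys. A **28**, 5267 (1995).
6. M. Opper and O. Winther, Phys. Rev. E **64**, 056131 (2001).
7. A. Maillard et al., *High-temperature expansions and message passing algorithms*, arXiv:1906.08479.
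8. M. Talagrand, Probab. Theory Relat. Fields **110**, 177 (1998); *Mean Field Models for Spin Glasses*, Vol. II, Ch. 10 (Springer, 2011).
9. Z. Fan, Y. Li and S. Sen, *TAP equations for orthogonally invariant spin glasses at high temperature*, arXiv:2202.09325.
10. Z. Fan, T. Misiakiewicz, L. Wang and G. G. Wen, *Dynamical mean-field limit and replica-symmetric free energy for the orthogonally-invariant SK model*, arXiv:2607.10102.
11. A. Auffinger and A. Jagannath, *Thouless–Anderson–Palmer equations for generic p-spin glasses*, arXiv:1612.06359.
12. W.-K. Chen and S. Tang, *On the TAP equations via the cavity approach in the generic mixed p-spin models*, arXiv:2207.05203.
13. W.-K. Chen, D. Panchenko and E. Subag, *Generalized TAP free energy*, Commun. Pure Appl. Math. **76** (2023).
14. F. Camilli, P. Contucci and E. Mingione, *The solution of the Hopfield model with Gaussian patterns*, arXiv:2610.32618.
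15. A. Ali, J. Boursier, H.-B. Chen, F.-H. Ho, V. Issa and J.-C. Mourrat, *Free energy of the Hopfield model*, arXiv:2611.03306.
16. OpenAI, *All-temperature pressure for orthogonally invariant Ising spin glasses*, preprint (2026), github.com/openai/math.
17. T. Plefka, J. Phys. A **15**, 1971 (1982); J. R. L. de Almeida and D. J. Thouless, J. Phys. A **11**, 983 (1978).
18. A. Montanari, Eur. Trans. Telecommun. **19**, 385 (2008); P. Raghavendra and N. Tan, Proc. SODA (2012).
19. A. Coja-Oghlan and W. Perkins, *Bethe states of random factor graphs*, Commun. Math. Phys. **366**, 173 (2019).
20. P. Diaconis and D. Freedman, Ann. Statist. **12**, 793 (1984); T. L. H. Wee and S. Tatikonda, arXiv:2212.14851 and arXiv:2312.01248.
21. R. Vershynin, *High-Dimensional Probability*, Thm. 4.4.5 (Cambridge, 2018).
22. J. W. Silverstein, J. Multivariate Anal. **55**, 331 (1995).
23. Z. D. Bai and J. W. Silverstein, Ann. Probab. **26**, 316 (1998).
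24. R. Eldan, F. Koehler and O. Zeitouni, Probab. Theory Relat. Fields **182**, 1035 (2022).
25. D. J. Amit, H. Gutfreund and H. Sompolinsky, Phys. Rev. Lett. **55**, 1530 (1985).
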